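\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\ld{\mathcal{L}}
\newcommand\B{\mathcal{B}}
\newcommand\dv{\operatorname{div}}
\newcommand\eps{\varepsilon}

\title[A short proof of sharp gradient bounds]
{A short proof of the sharp gradient bounds\\ for uniformly elliptic PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the gradient estimates with sharp constants obtained by Sirakov and Souplet for the Dirichlet problem for elliptic operators in divergence form.

The exponential factor in these estimates comes from one test function and the Sobolev inequality, and the rest is the classical $C^{1,\alpha}$ estimate in small balls. No Harnack inequality and no duality argument is used. The proof covers general domains and unbounded coefficients, and it removes from the exponent both the H\"older norm of the leading coefficients and the geometry of the boundary.

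We also recover the variant in which the sign condition on the operator is replaced by a spectral one. The only further estimate needed there is the classical interior Harnack inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain of class $C^{1,\bar\alpha}$, $0<\bar\alpha\le1$. This note is about weak solutions $u\in H^1_0(\Omega)$ of
\begin{equation}\label{eq}
\ld u:=\dv(A(x)\nabla u+b_1(x)u)+b_2(x)\cdot\nabla u+c(x)u=f(x).
\end{equation}
We fix $n<q\le\infty$, $0<\alpha<\min\{\bar\alpha,1-n/q\}$ and $0<\lambda\le\Lambda$. The basic hypotheses are
\begin{gather}
A(x)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A(x)\xi|\le\Lambda|\xi|\qquad(x\in\Omega,\ \xi\in\R^n),\label{ell}\\
A,b_1\in C^\alpha(\overline\Omega),\qquad b_2,c,f\in L^q(\Omega),\label{reg}\\
\dv(b_1)+c\le0\quad\text{in }\mathcal D'(\Omega).\label{sign}
\end{gather}
The matrix $A$ need not be symmetric. The letter $C$ stands for positive constants determined by $n,\lambda,\Lambda,q,\alpha,\bar\alpha$, and $[\,\cdot\,]_{\alpha,\omega}$ is the H\"older seminorm on a set $\omega$.

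When the domain and the coefficients have unit size, the gradient is controlled by the following textbook estimate (see \cite[Section 5.5]{Mo} and \cite[Section 8.11]{GT}).

\smallskip

\noindent{\bf Theorem A.} {\it Let $\omega=B_1$, or let $\omega=\{y\in B_1:y_n>\varphi(y')\}$ with $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $[\nabla\varphi]_{\bar\alpha,\{|y'|<1\}}\le1$. Suppose that \eqref{ell}-\eqref{reg} hold in $\omega$ and that
\[
[A]_{\alpha,\omega},\quad[b_1]_{\alpha,\omega},\quad\|b_1\|_{L^\infty(\omega)},\quad\|b_2\|_{L^q(\omega)},\quad\|c\|_{L^q(\omega)}
\]
are at most $1$. If $u\in H^1(\omega)\cap L^\infty(\omega)$ solves \eqref{eq} in $\omega$ and vanishes on $B_1\cap\partial\omega$, then
\[
\|u\|_{C^{1,\alpha}(\overline{\omega\cap B_{1/2}})}\le C\bigl(\|u\|_{L^\infty(\omega)}+\|f\|_{L^q(\omega)}\bigr).
\]}

Theorem A does not say how large $\nabla u$ can be, compared with $f$, when the domain or the coefficients are large. Le Balc'h \cite{LeB} gave an exponential bound for $\Delta+b\cdot\nabla+c$, with bounded coefficients and $c\le0$, in convex domains. Sirakov and Souplet \cite{SS} treated the general equation \eqref{eq}. Their constant is exponential in the product of the size of the drift and the diameter, and polynomial in $c$, and they show by examples that it is sharp. They apply their estimates to the first eigenvalue and to the Landis conjecture.

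Our aims are:
\begin{itemize}
\item[(a)] to give a simpler proof of the gradient estimates of \cite{SS}, with all their generality;
\item[(b)] to show that only the drift and the volume of $\Omega$ need to enter the exponent;
\item[(c)] to obtain in the same way the variant in \cite{SS} in which \eqref{sign} is replaced by a condition on the first eigenvalue in a larger domain.
\end{itemize}

The proof in \cite{SS} estimates the quotient of $u$ by the distance to the boundary. It rests on a global Harnack inequality for this quotient, with the optimized constant found in \cite{SS1}. The infimum in that inequality is controlled by duality. This step requires an optimized interior Harnack inequality, an upper bound for the first eigenvalue proved by blow-up, and a Green formula for functions of low regularity.

For (a) we need none of these tools. We estimate $u$ itself, since Theorem A turns a bound for $u$ into a bound for $\nabla u$ at a polynomial cost. To see how $u$ is estimated, let $u\ge0$ solve $-\dv(A\nabla u)=b\cdot\nabla u+f$, let $m=\sup u$, and let $k>0$. The function $w=\log\frac{m+k}{m+k-u}$ satisfies
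\begin{equation}\label{HJ}
-\dv(A\nabla w)+A\nabla w\cdot\nabla w\le b\cdot\nabla w+f^+/k .
\end{equation}
If the quadratic term is used only to absorb the drift, one finds that $\sup w$ is at most quadratic in $b$, which is too weak. We keep this term instead. It shows that, on each superlevel set of $w$, the $L^2$ norm of $\nabla w$ is controlled by that of $|b|+(f^+/k)^{1/2}$. The Sobolev inequality then bounds $\sup w=\log(1+m/k)$ \emph{linearly} in $b$, and this is the sharp exponential bound for $m$.

The ingredients have the following origins. The function $w$ is the one in the proof of \cite[Theorem 8.16]{GT}; see also \cite{Tr}. Drawing estimates from the gradient term in \eqref{HJ} is a familiar idea for viscous Hamilton--Jacobi equations, see for instance \cite{DP}. Lemma \ref{level} is a form of the level set lemma of De Giorgi and Stampacchia, with the proof of \cite[Chapter~2, Lemma 5.1]{LU}. Two elementary steps are taken over from \cite{SS} and proved again below: the rescaling in Lemma \ref{resc}, and the comparison of $\ld$ with the operator $\dv(A\nabla\,\cdot)+(b_1+b_2)\cdot\nabla$.

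Bounds for $u$ with an exponential dependence on the drift are also known from symmetrization combined with Gronwall's lemma; see \cite{Ta} for the method and \cite{ALT,Bu,Sa} for equations with drift. We therefore claim no priority for the $L^\infty$ estimate as such. Our contribution is its short derivation, and the observation that it accounts for the whole exponential factor in the gradient bounds. The optimality examples of \cite{SS} and the application to the Landis conjecture are not revisited here.

\section{Main results in a simplified setting}\label{SecRes}

Throughout, $b=b_1+b_2$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$.

\subsection{Gradient estimates}

We first take $\Omega=B_R$. As in \cite{SS}, let
\[
\|h\|_{ul}=\sup_{x\in B_R}\|h\|_{L^q(B_R\cap B_1(x))},\qquad \sigma_q(t)=\max\bigl\{t,\,t^{\frac1{1-n/q}}\bigr\},
\]
\begin{align*}
M_0&=[A]_{\alpha,B_R}^{1/\alpha}+\sigma_q(\|b\|_{ul}),\\
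M_1&=[A]_{\alpha,B_R}^{1/\alpha}+[b_1]_{\alpha,B_R}^{1/(1+\alpha)}+\|b_1\|_{L^\infty(B_R)}
+\sigma_q(\|b_2\|_{ul})+\sigma_{2q}\bigl(\|c\|_{ul}^{1/2}\bigr).
\end{align*}
The result to be proved is \cite[Theorem 2.1]{SS}.

\begin{thm}[Sirakov--Souplet]\label{main}
Suppose that \eqref{ell}-\eqref{sign} hold in $\Omega=B_R$, $R>0$. Then \eqref{eq} has exactly one solution $u\in H^1_0(B_R)$. It belongs to $C^{1,\alpha}(\overline{B_R})$ and satisfies
\begin{align}
\|\nabla u\|_{L^\infty(\partial B_R)}\le\Bigl\|\frac ud\Bigr\|_{L^\infty(B_R)}&\le Ce^{CM_0R}R^{1-\frac nq}\|f\|_{L^q(B_R)},\label{main1}\\
\|\nabla u\|_{L^\infty(B_R)}&\le C(1+M_1R)\,e^{CM_0R}R^{1-\frac nq}\|f\|_{L^q(B_R)},\label{main2}\\
[\nabla u]_{\alpha,B_R}&\le C(1+M_1R)^{1+\alpha}e^{CM_0R}R^{1-\frac nq-\alpha}\|f\|_{L^q(B_R)}.\label{main3}
\end{align}
\end{thm}

\subsection{Estimates for the supremum and the first eigenvalue}

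Theorem \ref{main} will follow from an estimate for subsolutions, that is, for functions $v\in H^1(\Omega)$ with
\begin{equation}\label{sub}
-\ld v\le f\ \text{ in }\Omega,\qquad v^+\in H^1_0(\Omega).
\end{equation}
Here $\Omega$ is again general, and \eqref{reg} can be weakened to
\begin{equation}\label{weak}
b_1,b_2,f\in L^q(\Omega),\qquad c\in L^{q/2}(\Omega).
\end{equation}
The domain and the drift are measured by the two numbers
\[
\ell=|\Omega|^{1/n},\qquad P=\ell^{1-\frac nq}\|b\|_{L^q(\Omega)}.
\]

\begin{thm}\label{sup}
Under \eqref{ell}, \eqref{sign} and \eqref{weak}, every solution of \eqref{sub} satisfies
\begin{equation}\label{supest}
\sup_\Omega v\le Ce^{CP}\ell^{2-\frac nq}\|f^+\|_{L^q(\Omega)}.
\end{equation}
Moreover, \eqref{eq} has exactly one solution in $H^1_0(\Omega)$, and the first eigenvalue satisfies
\begin{equation}\label{eig}
\lambda_1(-\ld,\Omega)\ge C^{-1}e^{-CP}\ell^{-2}.
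\end{equation}
\end{thm}

\begin{rem}
In a ball $P\le C(1+M_0R)$, as we check in Section \ref{SecGen}, but $P$ can be much smaller. It does not involve $[A]_{\alpha,B_R}$, and for a fixed $b\in L^q(\R^n)$ with $q<\infty$ it is $O(R^{1-n/q})$. This agrees with the optimality examples for Theorem \ref{main} in \cite{SS}, in which $A=I$ and $1+P$ is comparable to $1+M_0R$.
\end{rem}

Section \ref{SecPre} contains the notation, the classical facts that we use, and two lemmas. In Section~\ref{SecGen} we state the gradient estimates for general domains and prove all the theorems. The appendix converts our constants for general domains into those of \cite{SS}.

\section{Notations and auxiliary results}\label{SecPre}

\subsection{Notations}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and suprema of measurable functions are essential suprema. Under \eqref{ell} and \eqref{weak}, the form
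\[
\B(u,\zeta)=\int_\Omega(A\nabla u+b_1u)\cdot\nabla\zeta-(b_2\cdot\nabla u+cu)\zeta
\]
is bounded on $H^1(\Omega)\times H^1(\Omega)$. The inequality $-\ld v\le f$ means that $\B(v,\zeta)\le\int_\Omega f\zeta$ for all nonnegative $\zeta\in C_c^\infty(\Omega)$, or equivalently for all nonnegative $\zeta\in H^1_0(\Omega)$. The adjoint $\ld^*$ is the operator with form $(u,\zeta)\mapsto\B(\zeta,u)$. It is of type \eqref{eq}, with coefficients $A^T,-b_2,-b_1,c$.

Let $\B_0$ be the form of the drift operator
\[
\ld_0u=\dv(A\nabla u)+b\cdot\nabla u .
\]
Condition \eqref{sign} will be used only through the inequality
\begin{equation}\label{comp}
\B(u,\zeta)-\B_0(u,\zeta)=\int_\Omega b_1\cdot\nabla(u\zeta)-c\,u\zeta\ \ge0\qquad\text{if }\ 0\le u\zeta\in H^1_0(\Omega).
\end{equation}

We denote by $r_\Omega$ any positive number with the following property. Each boundary point is the origin of orthonormal coordinates $(y',y_n)$ in which, inside the cylinder $\{|y'|<4r_\Omega,\ |y_n|<4r_\Omega\}$, the domain is given by $y_n>\varphi(y')$, where
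\[
\varphi(0)=0,\qquad\nabla\varphi(0)=0,\qquad r_\Omega^{\bar\alpha}\,[\nabla\varphi]_{\bar\alpha,\{|y'|<4r_\Omega\}}\le1/8 .
\]
The number called $r_\Omega$ in \cite{SS} has this property by its definition, and for $B_R$ one may take $R/100$. Since $|\nabla\varphi|\le1/2$, the domain contains a ball of radius $r_\Omega$. Let $D$ be the geodesic diameter of $\Omega$, that is, its diameter when distances are measured along paths in $\Omega$. Then
\[
r_\Omega\le C\ell,\qquad r_\Omega\le D,\qquad\ell\le D .
\]

For $r>0$ and $p\ge1$ we use the uniformly local quantities
\[
\|h\|_{p,r,\Omega}=\sup_{x\in\overline\Omega}\|h\|_{L^p(\Omega\cap B_r(x))},\qquad
[h]_{\alpha,r,\Omega}=\sup_{x\in\overline\Omega}\,[h]_{\alpha,\Omega\cap B_r(x)} .
\]
If $S\subset\Omega$ has diameter at most $\rho$, where $\rho\ge r$, then a maximal $r$-separated subset of $S$ has at most $(3\rho/r)^n$ points. Hence
\begin{equation}\label{cover}
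\|h\|_{L^p(S)}\le(3\rho/r)^{n/p}\|h\|_{p,r,\Omega}.
\end{equation}
Finally, for an operator satisfying \eqref{reg} we put
\[
N_\ld(r)=[A]_{\alpha,r,\Omega}^{\frac1\alpha}+[b_1]_{\alpha,r,\Omega}^{\frac1{1+\alpha}}+\|b_1\|_\infty
+\|b_2\|_{q,r,\Omega}^{\frac1{1-n/q}}+\|c\|_{q,r,\Omega}^{\frac1{2-n/q}},
\]
and we call $r$ \emph{admissible for $\ld$} if $0<r\le r_\Omega$ and $rN_\ld(r)\le1$. For the drift operator,
\[
N_{\ld_0}(r)=[A]_{\alpha,r,\Omega}^{\frac1\alpha}+\|b\|_{q,r,\Omega}^{\frac1{1-n/q}} .
\]

\subsection{Classical facts}

The following hold under \eqref{ell} and \eqref{weak}. The proof of Theorem \ref{main} uses only (F1), which is qualitative, and Theorem A.

\begin{itemize}
\item[(F1)] Solutions of \eqref{sub} are bounded above. If $\ld:H^1_0(\Omega)\to H^{-1}(\Omega)$ is injective, then it is bijective. See \cite{St,Tr} and \cite[Chapter 8]{GT}.
\smallskip
\item[(F2)] In a bounded domain, $-\ld$ has a first eigenvalue $\lambda_1\in\R$, with a positive eigenfunction in $H^1_0$. It is the same for $\ld$ and $\ld^*$, and it increases strictly on passing to a relatively compact subdomain. If $\lambda_1>0$, then every solution of \eqref{sub} with $f=0$ is nonpositive. See \cite{Ch1,Ch2}.
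\smallskip
\item[(F3)] Let $\phi\ge0$ solve $\ld\phi=0$ in $B_1$, and let $\|b_1\|_{L^q(B_1)}$, $\|b_2\|_{L^q(B_1)}$ and $\|c\|_{L^{q/2}(B_1)}$ be at most $1$. Then $\phi$ is continuous and $\sup_{B_{1/4}}\phi\le C\inf_{B_{1/4}}\phi$. See \cite[Section~8]{St} and \cite[Section 5]{Tr}.
\end{itemize}

\subsection{Two lemmas}

\begin{lem}\label{level}
Let $0\le w\in H^1_0(\Omega)$, $E_t=\{w>t\}$ and $H\ge0$. If
\[
\|\nabla w\|_{L^2(E_t)}\le H|E_t|^{\frac12-\frac1q}\qquad\text{for all }t>0,
\]
then $\sup_\Omega w\le CH\ell^{1-\frac nq}$.
\end{lem}

\begin{proof}
We may assume $H>0$. Let $\delta=\frac1n-\frac1q$ and $y(t)=\int_\Omega(w-t)^+=\int_t^\infty|E_\tau|\,d\tau$. By H\"older's inequality and the Sobolev inequality $\|g\|_{n/(n-1)}\le\|\nabla g\|_1$, applied to $g=(w-t)^+$,
\[
y(t)\le|E_t|^{\frac1n}\|\nabla w\|_{L^1(E_t)}\le H|E_t|^{1+\delta}.
\]
On $(0,\sup w)$ we have $y>0$ and $y'=-|E_t|$ a.e., so that
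\[
-\bigl(y^{\frac\delta{1+\delta}}\bigr)'\ge\tfrac\delta{1+\delta}\,H^{-\frac1{1+\delta}} .
\]
We integrate and use $y(0)\le H|\Omega|^{1+\delta}$. This gives $\sup w\le(1+1/\delta)H|\Omega|^\delta$.
\end{proof}

\begin{lem}\label{resc}
Assume \eqref{ell}-\eqref{reg}, and let $r$ be admissible for $\ld$. Every solution $u\in H^1_0(\Omega)$ of \eqref{eq} belongs to $C^{1,\alpha}(\overline\Omega)$, and
\[
r\|\nabla u\|_\infty+r^{1+\alpha}[\nabla u]_{\alpha,\Omega}\le C\bigl(\|u\|_\infty+\ell^{2-\frac nq}\|f\|_q\bigr),
\qquad |u|\le d\,\|\nabla u\|_\infty .
\]
\end{lem}

\begin{proof}
By (F1), $u$ is bounded. Let $x\in\Omega$ and let $\xi$ be a nearest boundary point. Take $B_\rho(z)=B_{r/4}(x)$ if $d(x)\ge r/4$, and $B_\rho(z)=B_r(\xi)$ otherwise. In both cases $B_{r/8}(x)\subset B_{\rho/2}(z)$.

For the equation solved by $y\mapsto u(z+\rho y)$, the five quantities in Theorem A are at most
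\[
\rho^\alpha[A]_{\alpha,r,\Omega},\quad\rho^{1+\alpha}[b_1]_{\alpha,r,\Omega},\quad\rho\|b_1\|_\infty,\quad
\rho^{1-\frac nq}\|b_2\|_{q,r,\Omega},\quad\rho^{2-\frac nq}\|c\|_{q,r,\Omega}.
\]
None of these exceeds $1$, because $\rho N_\ld(r)\le1$. As $\rho\le r_\Omega$, the rescaled domain has the required form after a rotation. Theorem A gives
\[
r|\nabla u(x)|+r^{1+\alpha}[\nabla u]_{\alpha,\Omega\cap B_{r/8}(x)}\le C\bigl(\|u\|_\infty+r^{2-\frac nq}\|f\|_q\bigr),
\]
and $r\le C\ell$. For two points at distance at least $r/8$, the H\"older quotient of $\nabla u$ is at most $2(8/r)^\alpha\|\nabla u\|_\infty$. This proves the first inequality. The second follows by integrating $\nabla u$ along the segment from $\xi$ to $x$.
\end{proof}

\section{Extensions of the main results and proofs}\label{SecGen}

In a general domain, Theorem \ref{main} takes the following form.

\begin{thm}\label{gen}
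Assume \eqref{ell} and \eqref{sign}.

{\rm(i)} Let $A\in C^\alpha(\overline\Omega)$, let \eqref{weak} hold, and let $r$ be admissible for $\ld_0$. Every solution of \eqref{sub} satisfies
\begin{equation}\label{gen1}
\sup_\Omega\frac vd\le Ce^{CP}r^{-1}\ell^{2-\frac nq}\|f^+\|_q .
\end{equation}

{\rm(ii)} Let \eqref{reg} hold, and let $r$ be admissible for $\ld$. The solution $u\in H^1_0(\Omega)$ of \eqref{eq} belongs to $C^{1,\alpha}(\overline\Omega)$ and satisfies
\begin{equation}\label{gen2}
r\|\nabla u\|_\infty+r^{1+\alpha}[\nabla u]_{\alpha,\Omega}\le Ce^{CP}\ell^{2-\frac nq}\|f\|_q .
\end{equation}
\end{thm}

In the next theorem \eqref{sign} is not assumed.

\begin{thm}\label{spec}
Assume \eqref{ell}-\eqref{reg}. Let $\hat\Omega\supset\overline\Omega$ be a bounded domain with $\kappa=\operatorname{dist}(\overline\Omega,\partial\hat\Omega)\le D$. Suppose that the coefficients extend to $\hat\Omega$, satisfy \eqref{ell} and \eqref{weak} there, and that $\lambda_1(-\ld,\hat\Omega)\ge0$. Let $r$ be admissible for $\ld$, and let $s\in(0,\kappa]$ satisfy $s\hat N(s)\le1$, where
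\[
\hat N(s)=\|b_1\|_{q,s,\hat\Omega}^{\frac1{1-n/q}}+\|b_2\|_{q,s,\hat\Omega}^{\frac1{1-n/q}}+\|c\|_{q/2,s,\hat\Omega}^{\frac1{2-2n/q}} .
\]
Then \eqref{eq} has exactly one solution $u\in H^1_0(\Omega)$, it belongs to $C^{1,\alpha}(\overline\Omega)$, and the estimates \eqref{supest}, \eqref{eig}, \eqref{gen1} and \eqref{gen2} hold with $D/s$ in place of $P$.
\end{thm}

The general results of \cite{SS} are expressed through $M=N_\ld(r_0)$, $M_*=N_{\ld_0}(r_*)$ and $\hat M=\hat N(\hat r_0)$. Here $r_0$, $r_*$ and $\hat r_0$ are the suprema of the $r>0$ for which, respectively,
\[
r\bigl(r_\Omega^{-1}+N_\ld(r)\bigr)\le1,\qquad r\bigl(r_\Omega^{-1}+N_{\ld_0}(r)\bigr)\le1,\qquad r\bigl(\kappa^{-1}+\hat N(r)\bigr)\le1 .
\]
Put $\mu=r_\Omega^{-1}+M$, $\mu_*=r_\Omega^{-1}+M_*$ and $\hat\mu=\kappa^{-1}+\hat M$. A particular choice of the radii, made in the appendix, gives Theorems 4.1, 4.2 and 4.4 of \cite{SS}:

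\begin{cor}\label{cor}
{\rm(i)} In the setting of Theorem \ref{gen}{\rm(i)},
\[
\sup_\Omega\frac vd\le e^{C\mu_*D}D^{1-\frac nq}\|f^+\|_q,\qquad\lambda_1(-\ld,\Omega)\ge e^{-C\mu_*D}D^{-2}.
\]

{\rm(ii)} In the setting of Theorem \ref{gen}{\rm(ii)},
\[
\mu^{-1}\|\nabla u\|_\infty+\mu^{-1-\alpha}[\nabla u]_{\alpha,\Omega}\le Ce^{C\mu_*D}D^{2-\frac nq}\|f\|_q .
\]

{\rm(iii)} In the setting of Theorem \ref{spec}, both bounds in {\rm(i)} hold with $\mu+\hat\mu$ in place of $\mu_*$, and
\[
\Bigl\|\frac ud\Bigr\|_\infty+\|\nabla u\|_\infty+D^\alpha[\nabla u]_{\alpha,\Omega}\le e^{C(\mu+\hat\mu)D}D^{1-\frac nq}\|f\|_q .
\]
\end{cor}

We turn to the proofs. The first one contains the main step.

\begin{proof}[Proof of Theorem \ref{sup}]
By (F1), $m=\sup_\Omega v^+$ is finite. Fix $k>\ell^{2-n/q}\|f^+\|_q$ and $t>0$, and set
\[
w=\log\frac{m+k}{m+k-v^+},\qquad E_t=\{w>t\},\qquad\zeta=\Bigl(\frac1{m+k-v^+}-\frac{e^t}{m+k}\Bigr)^+ .
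\]
Both $w$ and $\zeta$ are nonnegative Lipschitz functions of $v^+\in[0,m]$ which vanish where $v^+=0$. So $w$, $\zeta$ and $v\zeta=v^+\zeta$ are bounded nonnegative elements of $H^1_0(\Omega)$. By \eqref{comp}, $\B_0(v,\zeta)\le\B(v,\zeta)\le\int_\Omega f\zeta$, that is,
\begin{equation}\label{test}
\int_\Omega A\nabla v\cdot\nabla\zeta\le\int_\Omega(b\cdot\nabla v+f)\,\zeta .
\end{equation}
Outside $E_t$, the functions $\zeta$ and $\nabla\zeta$ vanish a.e. On $E_t$ we have
\[
\nabla w=\frac{\nabla v}{m+k-v},\qquad\nabla\zeta=\frac{\nabla v}{(m+k-v)^2},\qquad0\le\zeta\le\frac1{m+k-v}\le\frac1k .
\]
Hence \eqref{test} yields
\[
\lambda\int_{E_t}|\nabla w|^2\le\int_{E_t}|b|\,|\nabla w|+\frac1k\int_{E_t}f^+ .
\]
Write $X=\|\nabla w\|_{L^2(E_t)}$ and $\theta=|E_t|^{\frac12-\frac1q}$. H\"older's inequality gives $\|b\|_{L^2(E_t)}\le\|b\|_q\,\theta$ and $\int_{E_t}f^+\le\|f^+\|_q\,\ell^{n/q}\theta^2$. By the choice of $k$,
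\[
\lambda X^2\le\|b\|_q\,\theta X+\ell^{\frac{2n}q-2}\theta^2,\qquad\text{so}\qquad X\le C\bigl(\|b\|_q+\ell^{\frac nq-1}\bigr)\theta .
\]
This holds for every $t>0$, and Lemma \ref{level} gives
\[
\log\Bigl(1+\frac mk\Bigr)=\sup_\Omega w\le C(P+1).
\]
Letting $k$ decrease to $\ell^{2-n/q}\|f^+\|_q$, we obtain \eqref{supest}.

With $f=0$, \eqref{supest} shows that $\ld$ is injective on $H^1_0(\Omega)$, so \eqref{eq} is uniquely solvable by (F1). Finally, let $\varphi_1>0$ be the first eigenfunction, with $\sup\varphi_1=1$. Taking $v=\varphi_1$ and $f=\lambda_1^+$ in \eqref{supest} gives $1\le Ce^{CP}\ell^2\lambda_1^+$, which is \eqref{eig}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
For (ii), apply \eqref{supest} to $\pm u$ and insert the result in Lemma \ref{resc}.

For (i), note that $\ld_0$ satisfies \eqref{ell}-\eqref{sign} and has the same $P$ as $\ld$. By Theorem \ref{sup} there is $U\in H^1_0(\Omega)$ with $-\ld_0U=f^+$, and \eqref{supest} applied to $-U$ shows that $U\ge0$. By \eqref{comp}, with $0\le\zeta\in C_c^\infty(\Omega)$, we have $-\ld U\ge f^+$. Thus $v-U$ solves \eqref{sub} with zero right-hand side, and $v\le U$ by \eqref{supest}. Since $U\le d\,\|\nabla U\|_\infty$, the estimate \eqref{gen1} follows from (ii) applied to $\ld_0$ and~$U$.
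\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We only have to bound $P$ and to find admissible radii. We have $\|h\|_{q,r,B_R}\le\|h\|_{ul}$ for $r\le1$, and $\|h\|_{q,r,B_R}\le Cr^{n/q}\|h\|_{ul}$ for $r\ge1$ by \eqref{cover}. By the definition of $\sigma_q$, it follows that for all $r>0$ and $j=1,2$,
\begin{equation}\label{ul}
r^{j-\frac nq}\|h\|_{q,r,B_R}\le C\max\bigl\{\tau^{j-\frac nq},\,\tau^j\bigr\},\qquad\text{where }\ \tau=r\,\sigma_{jq}\bigl(\|h\|_{ul}^{1/j}\bigr).
\end{equation}
With $h=b$, $j=1$ and $r=R$, this gives $P\le C(1+M_0R)$.

Next use \eqref{ul} with $j=1$ for $b$ and $b_2$, and with $j=2$ for $c$. We get $N_{\ld_0}(r)\le CM_0$ when $rM_0\le1$, and $N_\ld(r)\le CM_1$ when $rM_1\le1$. So, for a small $\eps=\eps(n,q)>0$, the radii
\[
\frac{\eps R}{1+M_0R}\qquad\text{and}\qquad\frac{\eps R}{1+M_1R}
\]
are admissible for $\ld_0$ and for $\ld$, respectively. With the second radius, \eqref{gen2} gives \eqref{main2} and \eqref{main3}. With the first, \eqref{gen1} applied to $\pm u$ gives the second inequality in \eqref{main1}, since $1+M_0R\le e^{M_0R}$. The first inequality in \eqref{main1} holds because $u=0$ on $\partial B_R$, so that $|\nabla u|$ is there the radial limit of $|u|/d$.
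\end{proof}

For Theorem \ref{spec} we apply Lemma \ref{level} to a different function. The argument uses the ground state identity \eqref{gs} for nonsymmetric operators, a stationary form of the relative entropy identity of \cite{MMP}. When $\ld=\ld_0$ and $\phi=1$, it corresponds to the divergence-free transformation of \cite{Lee}. The Harnack chain at the scale of the coefficients is as in \cite{SS2,SS}. Since we use solutions rather than eigenfunctions, no upper bound for $\lambda_1$ is required.

\begin{proof}[Proof of Theorem \ref{spec}]
Choose a smooth domain $G$ with $\Omega+B_{\kappa/2}\subset G\subset\subset\hat\Omega$. By (F2), the maximum principle holds in $G$ for $\ld$ and for $\ld^*$. By (F1), there are therefore nonnegative $\phi,\psi\in1+H^1_0(G)$ with $\ld\phi=\ld^*\psi=0$ in $G$. They are not identically zero, so they are positive in $G$ by (F3).

Rescale (F3) to the balls $B_{s/2}(x)\subset G$, $x\in\Omega$, which is allowed because $s\hat N(s)\le1$. We get $\phi(y)\le C\phi(x)$ and $\psi(y)\le C\psi(x)$ for $x,y\in\Omega$ with $|x-y|<s/8$. As $s\le D$, any two points of $\Omega$ are joined by at most $CD/s$ such steps. After multiplying $\phi$ and $\psi$ by constants,
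\[
1\le\phi,\psi\le K:=e^{CD/s}\qquad\text{in }\Omega .
\]
For bounded $\eta\in H^1_0(\Omega)$, the product rule gives
\begin{equation}\label{gs}
\B(\phi\eta,\psi\eta)=\int_\Omega\phi\psi\,A\nabla\eta\cdot\nabla\eta+\tfrac12\B(\phi,\psi\eta^2)+\tfrac12\B(\phi\eta^2,\psi).
\end{equation}
The last two terms vanish, because $\ld\phi=\ld^*\psi=0$.

Let $v$ solve \eqref{sub}. For $t>0$ put $w=v^+/\phi$, $E_t=\{w>t\}$ and $\eta=(w-t)^+$. By (F1), $w$ and $\eta$ are bounded elements of $H^1_0(\Omega)$. On $E_t$ we have $v=t\phi+\phi\eta$, and $\B(\phi,\psi\eta)=0$. So $\B(v,\psi\eta)=\B(\phi\eta,\psi\eta)$, and \eqref{gs} gives
\[
\lambda\|\nabla\eta\|_2^2\le\B(v,\psi\eta)\le K\int_{E_t}f^+\eta\le CK\ell\,\|f^+\|_q\,|E_t|^{\frac12-\frac1q}\|\nabla\eta\|_2 .
\]
In the last step we used H\"older's inequality and the Poincar\'e inequality $\|\eta\|_2\le C\ell\|\nabla\eta\|_2$. Since $\|\nabla\eta\|_2=\|\nabla w\|_{L^2(E_t)}$, Lemma \ref{level} yields
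\[
\sup_\Omega v\le K\sup_\Omega w\le CK^2\ell^{2-\frac nq}\|f^+\|_q .
\]
This is \eqref{supest} with $D/s$ in place of $P$. Unique solvability, \eqref{eig} and \eqref{gen2} follow from it exactly as before. For \eqref{gen1}, let $U\in H^1_0(\Omega)$ solve $-\ld U=f^+$. The estimate just proved gives $U\ge0$ and $v\le U$. Hence $v\le d\,\|\nabla U\|_\infty$, and we apply \eqref{gen2} to $U$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Corollary \ref{cor}]
We first check that
\begin{equation}\label{doub}
N_\ld(2r)\le CN_\ld(r),\quad N_{\ld_0}(2r)\le CN_{\ld_0}(r)\quad(r\le r_\Omega),\qquad\hat N(2s)\le C\hat N(s)\quad(s>0).
\end{equation}
For the Lebesgue norms this is \eqref{cover}, which holds in $\hat\Omega$ as well.

For the H\"older seminorms, let $y,z\in\Omega\cap B_{2r}(x)$ with $x\in\overline\Omega$. Only the case $|y-z|\ge r$ needs an argument. The two points are joined in $\Omega$ by a path of length at most $Cr$. Indeed, if $B_{2r}(x)\subset\Omega$ we take the segment. Otherwise $y,z\in B_{4r}(\xi)$ for some $\xi\in\partial\Omega$. In the coordinates at $\xi$ we have $|\varphi|\le2r$ on $\{|y'|<4r\}$, so we can move both points vertically to height $3r$ and join them horizontally. Cutting the path into at most $C$ pieces shorter than $r$, we find
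\[
|h(y)-h(z)|\le Cr^\alpha[h]_{\alpha,r,\Omega}\le C|y-z|^\alpha[h]_{\alpha,r,\Omega}.
\]
This proves \eqref{doub}.

Since $N_\ld$ is nondecreasing and $r_0\le r_\Omega$, the radius $r_0/2$ is admissible for $\ld$. The radius $2r_0$ violates the inequality that defines $r_0$, so by \eqref{doub}
\[
(2r_0)^{-1}<r_\Omega^{-1}+N_\ld(2r_0)\le C\mu .
\]
In the same way, $r_*/2$ is admissible for $\ld_0$ and $r_*^{-1}\le C\mu_*$, while $s=\hat r_0/2$ is allowed in Theorem~\ref{spec} and $s^{-1}\le C\hat\mu$. Next, \eqref{cover} with $S=\Omega$ and $r=r_*/2$ gives
\[
P\le D^{1-\frac nq}(3D/r)^{\frac nq}\|b\|_{q,r,\Omega}\le CD/r\le C\mu_*D .
\]

Now insert these radii and the bound $\ell\le D$ in Theorems \ref{sup}, \ref{gen} and \ref{spec}. This gives (ii) at once. In (i) and (iii), the remaining constants and powers of $\mu_*D$ or $\mu D$ are absorbed by the exponentials, because $\mu_*D\ge1$ and $\mu D\ge1$.
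\end{proof}

\end{document}
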